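\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title[An almost sure local limit theorem]{An Almost Sure Local Limit Theorem for Tagged Particles in Continuum with Singular Interaction Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
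Conrad, Fattler and Grothaus proved an invariance principle for one tagged particle among interacting Brownian particles with a singular pair potential. The convergence there is weak and holds in measure with respect to the initial environment. Under the same hypotheses we prove a local limit theorem in total variation. It holds for almost every initial configuration, for any finite number of tagged particles, and conditionally on the whole unlabelled configuration at the final time: the tagged particles are asymptotically independent samples from that configuration, drawn with nondegenerate Gaussian weights. Under the same conditioning their rescaled paths converge to independent Brownian motions. The law of one particle is asymptotic to a Gaussian density times a stationary factor, which equals $1$ for extremal Gibbs measures and is nonconstant in the presence of a Bragg peak.

The activity and the pure phase are arbitrary, and no mixing property is assumed.
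\end{abstract}

\maketitle

\section{Introduction}

Consider infinitely many Brownian particles in $\R^d$ which interact through a pair potential $\phi$. Labelling each particle by its starting point in the initial configuration $\eta$, the equations of motion are
\begin{equation}\label{eq:sde}
dX^x_t=-\sum_{y\in\eta\setminus\{x\}}\nabla\phi(X^x_t-X^y_t)\,dt+\sqrt2\,dB^x_t,\qquad X_0^x=x\in\eta .
\end{equation}
In equilibrium, the method of Kipnis and Varadhan \cite{KV86} yields a Brownian scaling limit for a tagged particle. For smooth potentials this goes back to \cite{GP87} and \cite{DFGW89}, and for singular ones to Osada \cite{Os98a}. Conrad, Fattler and Grothaus \cite[Theorem 7.5]{CFG} proved it for the process constructed in \cite{FG}, in every pure phase, for a class of potentials containing the Lennard-Jones potential. Their theorem concerns the weak convergence of one particle, in measure with respect to the initial environment.

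We keep the hypotheses of that theorem and determine the asymptotic law on the scale of individual particles. Let $\eta_t$ be the unlabelled configuration at time $t$, $\rho$ the particle density, $D$ the diffusion matrix, and $g_t$ the centered Gaussian density with covariance $tD$. We show that for almost every $\eta$ and all distinct $x^1,\dots,x^k\in\eta$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\EE_\eta\sum_{y^1,\dots,y^k\in\eta_t}\Big|\PP_\eta\big(X^{x^1}_t=y^1,\dots,X_t^{x^k}=y^k\,\big|\,\eta_t\big)-\prod_{i=1}^k\frac{g_t(y^i)}{\rho}\Big|=0 .
\end{equation}
Thus the exact positions of all particles at times $0$ and $t$ reveal nothing about the tagged ones beyond the Gaussian weights. By contrast, for $d\ge2$ the full path $(\eta_s)_{s\le t}$ determines them. The proof answers three questions.

First, what is left of the Dirichlet form estimates when the process starts from one configuration? The law of $\eta_t$ need not have a density with respect to the Gibbs measure. We show in Section \ref{sec:process} that nevertheless the entropy produced \emph{per unit volume} after time $1$ is bounded, however precisely the initial configuration is specified. The martingale approximation is also needed for a fixed initial configuration, and we prove it in Section \ref{sec:martingale}.

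Second, why does the conditional law of a label spread evenly over the particles? The potential is singular and has infinite range, and no spectral gap is at our disposal. In Section \ref{sec:exchange} we freeze all particles but two and exchange these two along paths of bounded energy. Such paths are found by a Peierls argument which uses only the Ruelle bound. In Section \ref{sec:regularity} the resulting inequality is applied to each dyadic level of the conditional law.

Third, why does conditioning on $\eta_t$ not bias the paths? The martingale of a tagged particle is driven mainly by the noise of nearby particles. A function of the unlabelled configuration cannot single out this noise once the label has spread. This gives the conditional invariance principle and then \eqref{eq:main}, see Section \ref{sec:last}.

Let us indicate the closest earlier work. Limit theorems from almost every starting point were asked for in \cite[Remark 1.7]{KV86}; Cuny and Peligrad \cite{CP} obtain one under a reinforced spectral condition. Osada \cite{Os98b} proved nondegeneracy of $D$ for potentials with a hard core. Giunti, Gu and Mourrat \cite{GGM19} proved heat kernel upper bounds for the tagged particle in symmetric exclusion, and Chiarini and Deuschel \cite{CD15} a quenched local limit theorem for diffusions in static degenerate media under moment conditions. Asymptotic independence in the weak sense is known for symmetric exclusion \cite{Re94} and for a one-dimensional model with local interaction \cite{Gr99}. Several of our tools are borrowed. The use of entropy production per unit volume together with particle displacement estimates comes from hydrodynamic limits \cite{GPV88}. The frozen environment appears in \cite[Section 6]{CFG}, detours around bad clusters are as in \cite{AP96}, and the consistency of labelled Dirichlet forms is studied in \cite{Os10}.

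The results are as follows.
\begin{itemize}
\item For almost every initial configuration, finitely many tagged particles converge to independent nondegenerate Brownian motions, conditionally on the final configuration, see Theorem \ref{thm:main}(i). This contains \cite[Theorem 7.5]{CFG}.
\item The local limit theorem \eqref{eq:main} holds, see Theorem \ref{thm:main}(ii).
\item The law of $X^x_t$ is asymptotic in total variation to $g_t(y)\,b(\eta-y)\,dy$, where $b$ is a conditional particle density, see Theorem \ref{thm:main}(iii). Criteria for $b=1$ and for $b\ne1$ are given in the appendix.
\end{itemize}
We do not obtain a rate of convergence, nor convergence of densities in the supremum norm.

\section{Conditions on the potential and some preliminaries}\label{sec:conditions}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, and $\ddot\Gamma$ the corresponding space with multiple points allowed, both with the vague topology. We write $\langle f,\eta\rangle=\sum_{y\in\eta}f(y)$, and
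$$\tau_x\eta:=(\eta\setminus\{x\})-x$$
for the environment seen from $x$. Cylinder functions are those of the form $h(\langle f_1,\cdot\rangle,\dots,\langle f_n,\cdot\rangle)$ with $h\in C_b^\infty(\R^n)$ and $f_j\in C_0^\infty(\R^d)$. Further, $Q_r=r+[-\frac12,\frac12)^d$ for $r\in\Z^d$, $\B_L(x)$ is the ball of radius $L$ around $x$, $\B_L=\B_L(0)$, and $O_L=\{v:L<|v|<2L\}$. Constants $C$ may change from line to line.

Our standing assumptions are those of \cite[Theorem 7.5]{CFG}. The function $\phi:\R^d\to\R\cup\{\infty\}$ is measurable and even, $d\ge2$ or $\phi$ is bounded, and the following hold for some $p\in(d,\infty)\cap[2,\infty)$.
\begin{enumerate}
\item[(SS)] $\sum_{\{x,y\}\subset\eta}\phi(x-y)\ge c\sum_r\sharp(\eta\cap Q_r)^2-C\,\sharp\eta$ for some $c>0$ and all finite $\eta$.
\item[(LR)] $\phi(x)\ge-\psi(|x|)$, where $\psi:[0,\infty)\to[0,\infty)$ is decreasing and $\int_0^\infty\psi(t)t^{d-1}dt<\infty$.
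\item[(I)] $1-e^{-\phi}\in L^1(\R^d)$.
\item[(DL$^p$)] $e^{-\phi}$ is weakly differentiable on $\R^d$, so is $\phi$ on $\R^d\setminus\{0\}$, and $\nabla\phi\in L^1\cap L^p(e^{-\phi}dx)$.
\end{enumerate}

Fix an activity $z>0$ and a pure phase $\mu_0$, that is, an extreme point of the set of translation invariant tempered grand canonical Gibbs measures. It is ergodic under translations \cite[Remark 2.5]{CFG}. Put $w(x,\omega)=z\exp(-\sum_{y\in\omega}\phi(x-y))$, which is a.e.\ positive. The Gibbs property is equivalent \cite{NZ79} to
\begin{equation}\label{eq:gnz}
\int\sum_{x\in\eta}F(x,\eta\setminus\{x\})\,d\mu_0(\eta)=\iint F(x,\omega)\,w(x,\omega)\,dx\,d\mu_0(\omega),\qquad F\ge0 .
\end{equation}
By \cite[Corollary 5.3]{Ru70} the $n$-point correlation functions are at most $\varkappa^n$ for some $\varkappa$. Hence
\begin{equation}\label{eq:ruelle}
\int e^{\langle f,\eta\rangle}d\mu_0(\eta)\le\exp\Big(\varkappa\int(e^f-1)\,dx\Big),\qquad f\ge0 .
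\end{equation}
In particular $w(0,\cdot)$ and local particle numbers have all moments. The density is $\rho=\int w(0,\cdot)\,d\mu_0$, and the law of the environment of a particle is $\mu=\rho^{-1}w(0,\cdot)\,\mu_0$. By \eqref{eq:gnz}, a property holds for $\mu$-a.e.\ $\gamma$ if and only if for $\mu_0$-a.e.\ $\eta$ it holds for all $\tau_x\eta$, $x\in\eta$.

\begin{lemma}\label{lem:potential}
After a change on a null set, $e^{-\phi}$ is continuous and tends to $1$ at infinity. Moreover, $\nabla\phi\in L^1(\R^d\setminus\B_r)$ for all $r>0$. With $\phi_K=\min(\phi^+/K,1)$,
$$\epsilon_K(v):=\int\sup_{0\le s\le1}\phi_K(y+sv)\,dy\longrightarrow0\qquad(K\to\infty),$$
locally uniformly in $v\in\R^d$.
\end{lemma}
\begin{proof}
By (LR) and (I), $e^{-\phi/p}-1\in L^p$. The gradients of $(e^{-\phi}+\delta)^{1/p}$, $\delta>0$, are dominated by $e^{-\phi/p}|\nabla\phi|\in L^p$. So $e^{-\phi/p}-1\in W^{1,p}(\R^d)$, and Morrey's embedding gives the first claim. The second follows from (DL$^p$). Treating separately the segments which meet $\B_r$, we obtain
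$$\epsilon_K(v)\le C(r+|v|)r^{d-1}+\|\phi_K\|_{L^1}+K^{-1}|v|\,\|\nabla\phi\|_{L^1(\R^d\setminus\B_r)} .$$
For $d\ge2$ let $K\to\infty$ and then $r\to0$. If $\phi$ is bounded, then $\phi\in W^{1,1}(\R^d)$ and no ball has to be removed.
\end{proof}

We use this version of $\phi$ from now on. By Lemma \ref{lem:potential} and \cite[Lemma 2.3, Remark 2.4]{CFG}, the measures $\mu$ above are exactly the reference measures of \cite[Theorem 7.5]{CFG}.

For $f:\Gamma\to[0,\infty]$ define the maximal function
$$f^*(\gamma)=\sup_{L\ge1}L^{-d}\Big(\sum_{y\in\gamma\cap\B_{5L}}f(\tau_y\gamma)+\int_{\B_{5L}}f(\tau_y\gamma)\,dy\Big).$$
For $m\ge1$ we have
\begin{equation}\label{eq:max}
\|f^*\|_{L^m(\mu)}\le C\|f^*\|_{L^{2m}(\mu_0)}\le C_m\|f\|_{L^{4m}(\mu_0)} .
\end{equation}
Indeed, by H\"older's inequality and \eqref{eq:gnz} the $L^{2m}(\mu_0)$-norm of $\sum_{y\in\gamma\cap Q_0}f(\tau_y\gamma)$ is at most $C\|f\|_{L^{4m}(\mu_0)}$, and Wiener's maximal ergodic inequality applies.

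\section{The labelled process}\label{sec:process}

\subsection{Dirichlet forms with several labels}
For $k\ge0$ let $E_k$ be the set of pairs $(\bx,\eta)$, where $\eta\in\Gamma$ and $\bx=(x^1,\dots,x^k)$ consists of distinct points of $\eta$. Put
$$\Sigma F(\eta)=\sum_{\bx}F(\bx,\eta),\qquad \int_{E_k}F\,d\C_k=\int_\Gamma\Sigma F\,d\mu_0 .$$
The gradient $\nabla F=(\nabla_yF)_{y\in\eta}\in\ell^2(\eta;\R^d)$ consists of the derivatives with respect to the positions of the particles; a label moves with its particle. Consider
$$\E_k(F)=\int|\nabla F|^2\,d\C_k$$
on the core spanned by the functions $f_1(x^1)\cdots f_k(x^k)G(\eta)$, with $f_i\in C_0^\infty(\R^d)$ and $G$ a cylinder function.

In the coordinates $(x,\gamma)=(x,\tau_x\eta)$ we have $\C_1=\rho\,dx\otimes\mu$, and $\E_1$ is $\rho$ times the coupled form of \cite{CFG}. The cores used here and there have the same closure, since functions in $C_0^\infty(\R^{2d})$ are $C^1$-limits both of sums of products $f(x)h(y)$ and of sums of products $f(x)h(y-x)$. The gradient of a function of $\gamma$ alone is regarded as an element of $\ell^2(\gamma\cup\{0\};\R^d)$, and $\E_{env}$ is the closure of $\int|\nabla F|^2d\mu$ on cylinder functions. For $e\in\R^d$ let $\mathbf e$ be the field equal to $e$ at the point $0$ and to zero on $\gamma$. We quote the following from \cite[Lemma 2.2, (2.2), Proposition 3.3 and Theorems 3.4, 3.6, 4.9, 5.1, 6.1]{CFG}.

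\begin{theorem}\label{thm:CFG}
The form $\E_1$ is closable and is associated with a conservative diffusion $(X_t,\gamma_t)$. Its component $(\gamma_t)$ is the diffusion of $\E_{env}$, is ergodic under $\mu$, and determines $(X_t-X_0)$. With $V=\langle\nabla\phi,\cdot\rangle\in L^p(\mu)$ and a Brownian motion $B$,
$$dX_t=V(\gamma_t)\,dt+\sqrt2\,dB_t,\qquad d[X,\langle f,\gamma\rangle]_t=-2\langle\nabla f,\gamma_t\rangle\,dt\quad(f\in C_0^\infty(\R^d)).$$
Moreover $\int(\mathbf e,\nabla F)\,d\mu=-\int(e,V)F\,d\mu$ for $F\in D(\E_{env})$.
\end{theorem}

\begin{lemma}\label{lem:forms}
Every $\E_k$ is closable. Let $T^k_t$ be the Markov semigroup of its closure.
\begin{enumerate}[(i)]
\item If $\pi:E_k\to E_{k-1}$ forgets a label, then $T^k_t(G\circ\pi)=(T_t^{k-1}G)\circ\pi$ for bounded $G$.
\item Let $F\in D(\E_k)$. If $\Sigma F^2$ and $G\in D(\E_0)$ are bounded, then $FG\in D(\E_k)$ and the product rule holds. If $\Sigma1_{\{F\ne0\}}$ is bounded, then $\Sigma F\in D(\E_0)$ and $\nabla\Sigma F=\Sigma\nabla F$.
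\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry we may assume that $\pi$ forgets $x^k$. Let $\Sigma_1$ denote summation over $x^k$. Put $\theta(x)=\exp(-\sqrt{1+|x|^2})$ and
$$\zeta=\zeta(x^k,\eta)=\theta(x^k)\,(1+\langle\theta^2,\eta\rangle)^{-1/2}.$$
Then $\Sigma_1\zeta^2\le1$ and $|\nabla\log\zeta|\le2$. By the Cauchy--Schwarz inequality the maps
$$G\mapsto\zeta\,(G\circ\pi),\qquad F\mapsto\zeta F,\qquad F\mapsto\Sigma_1(\zeta F)$$
are bounded for the graph norms of $\nabla$. Truncation shows that they send core functions to limits of core functions. So they act on the closures of the graphs.

If $(0,Z)$ lies in the closed graph for $k=0$, then $(0,\zeta Z)$ does for $k=1$, so $Z=0$. If $(0,Z)$ lies in the closed graph for some $k\ge2$, then by induction $\Sigma_1(\zeta f(x^k)Z)=0$ for all $f\in C_0^\infty(\R^d)$, and again $Z=0$. This proves closability. The closures are strongly local Dirichlet forms by the chain rule.

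For $F\in L^2(\C_k)$ and $G\in L^2(\C_{k-1})$ let $H_s=T^k_sF-(T_s^{k-1}G)\circ\pi$. Testing the two evolution equations with $\zeta^2H_s$ and $\Sigma_1(\zeta^2H_s)$, respectively, we get
$$\frac d{ds}\|\zeta H_s\|_2^2=-2\int(\nabla H_s,\nabla(\zeta^2H_s))\,d\C_k\le2\int|\nabla\zeta|^2H_s^2\,d\C_k\le8\|\zeta H_s\|_2^2 .$$
For $G\ge0$, letting $F$ increase to $G\circ\pi$ proves (i), first for $G\in L^2$ and then by monotone convergence in general.

For (ii) put $\vartheta_n=\min(1,n\prod_i\zeta(x^i,\eta))$. The mapping properties above give $\vartheta_nG\in D(\E_k)$ and $\Sigma(\vartheta_nF)\in D(\E_0)$. Also $\vartheta_n\uparrow1$ and $|\nabla\vartheta_n|\le2k1_{\{\vartheta_n<1\}}$. Hence $\vartheta_nGF$ and $\Sigma(\vartheta_nF)$ converge in the graph norms under the respective hypotheses. For the second of these we use that $\nabla F=0$ a.e.\ on $\{F=0\}$.
\end{proof}

We write $P_t=T^0_t$ for the semigroup of the unlabelled dynamics. Its limit as $t\to\infty$ is the conditional expectation $\Pi$ onto the $P_t$-invariant events. We do not assume that these are trivial.

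\subsection{The process}

\begin{proposition}\label{prop:process}
There is a continuous process $((X_t^x)_{x\in\eta_0},\eta_t)_{t\ge0}$ with $\eta_0\sim\mu_0$ such that, in its filtration:
\begin{enumerate}[(i)]
\item Any $k$ particles together with $\eta_t$ form a Markov process with semigroup $T^k_t$.
\item $\eta_t=\sum_x\delta_{X^x_t}$ for all $t$, and \eqref{eq:sde} holds with independent Brownian motions $B^x$.
\item Put $\gamma^x_t=\tau_{X^x_t}\eta_t$ and $(Z,dB_t)=\sum_x(Z_{X^x_t},dB^x_t)$. For $F\in D(\E_{env})$ the martingale part of $F(\gamma^x_t)$ is $\sqrt2\int(\nabla F,dB)$. For $G\in D(\E_0)$,
\begin{equation}\label{eq:rep}
G(\eta_t)=P_tG(\eta_0)+\sqrt2\int_0^t(\nabla P_{t-s}G(\eta_s),dB_s).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Enumerate the points of $\eta_0$ measurably. By Lemma \ref{lem:forms}(i) the finite-dimensional distributions defined by the $T^k_t$ are consistent, so Kolmogorov's theorem gives (i). By Theorem \ref{thm:CFG} each pair $(X^x,\eta)$ has a continuous modification in $\R^d\times\ddot\Gamma$, and \eqref{eq:sde} holds with Brownian motions of the joint filtration.

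For fixed $t$ the $X^x_t$ are distinct points of $\eta_t$. They exhaust $\eta_t$, because both point processes have intensity $\rho$. The mean number of particles visiting $\B_r$ before time $t$ is at most $C\,\EE(r+\sup_{s\le t}|X_s-X_0|)^d$, which is finite since $p>d$. Hence $\eta_t=\sum_x\delta_{X^x_t}$ for all $t$ simultaneously.

Let $x\ne y$. Near any time at which $\eta_t$ is simple, each coordinate of $X^y_t-X^x_t$ equals $\langle f,\gamma^x_t\rangle$, where $f$ is a cutoff of the coordinate function taken from a fixed countable family. Covariations are local, and those of the $X^x$ are absolutely continuous. So Theorem \ref{thm:CFG} gives $[X^x,X^y-X^x]_t=-2tI$, that is, $[X^x,X^y]=0$. L\'evy's theorem completes the proof of (ii).

For cylinder functions of $\gamma^x_t$ or of $\eta_t$ the martingale part is now given by It\^o's formula. It depends continuously on the function in the form norm \cite[Section 5.2]{FOT94}; note that $\E_0$ is quasi-regular on $\ddot\Gamma$ by \cite{MR00}. Approximating $s\mapsto P_{t-s}G$ piecewise linearly gives \eqref{eq:rep}.
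\end{proof}

We write $\PP$ for the law of this process and $\PP_\eta$ for its law given $\eta_0=\eta$. ``Almost every $\eta$'' refers to $\mu_0$. Since the drifts are square integrable, finitely many particles have under $\PP_\eta$ a law which is locally absolutely continuous with respect to that of independent Brownian motions. So $\eta_t\in\Gamma$ a.s.\ for each $t$. For $d\ge2$ there are no collisions at all, and the labelled paths are determined by $(\eta_t)$ through continuity.

We record some ergodic theorems. For $f\in L^1(\mu)$, almost every $\eta$ and all $x\in\eta$, the theorems of Birkhoff and Dunford--Schwartz, together with Scheff\'e's lemma, give
\begin{equation}\label{eq:erg}
\frac1t\int_0^tf(\gamma^x_s)\,ds\to\int f\,d\mu\qquad\PP_\eta\text{-a.s. and in }L^1(\PP_\eta).
\end{equation}
For $f\in L^r(\mu_0)$ with $1<r<\infty$, Stein's maximal theorem \cite[Chapter III]{St70} applied to $P_Tf-\Pi f$ gives
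\begin{equation}\label{eq:stein}
\big\|\sup\nolimits_{t\ge T,\,t\in\mathbb Q}|P_tf-\Pi f|\,\big\|_{L^r(\mu_0)}\to0\qquad(T\to\infty).
\end{equation}
If $f\ge0$, it follows that $\limsup_{t\to\infty}\EE_\eta f(\eta_t)\le\Pi f(\eta)$ a.e.; for irrational times use lower semicontinuous majorants of $f$ and Fatou's lemma. Apply this to powers of $1^*$ and of $\sup_{L\ge L_1}|L^{-d}\langle h(\cdot/L),\eta\rangle-\rho\int h|$. The spatial ergodic theorem then shows that for almost every $\eta$ and all $m<\infty$,
\begin{equation}\label{eq:lln}
L^{-d}\langle h(\cdot/L),\eta_s\rangle\to\rho\int h\,dx\quad\text{in }L^m(\PP_\eta)\text{ as }s,L\to\infty .
\end{equation}
Here $h$ is any continuous function with compact support, or a fixed Gaussian density.

\subsection{Entropy production per unit volume}
Let $\Lambda$ be a cube composed of unit cubes $Q_r$, and subdivide it into cells of dyadic side length $\delta\le1$. Let $\mathcal P(\Lambda,\delta)$ be the countable partition of $\Gamma$ according to the occupation numbers of the cells. The point of the next lemma is that the bound does not depend on $\delta$.

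\begin{lemma}\label{lem:entropy}
There is $C<\infty$ such that for every $\delta$ and all sufficiently large $\Lambda$,
$$\sum_{A\in\mathcal P(\Lambda,\delta)}\int_1^\infty\!\!\int\frac{|\nabla P_s1_A|^2}{P_s1_A}\,d\mu_0\,ds\le C|\Lambda| .$$
\end{lemma}
\begin{proof}
Put $U_s=P_s1_A$. Differentiate $\int(U_s+\eps)\log(U_s+\eps)\,d\mu_0$, use Jensen's inequality and let $\eps\to0$. This bounds the term belonging to $A$ by $\int U_1\log U_1\,d\mu_0-\mu_0(A)\log\mu_0(A)$. Since $U_1(\eta)=\PP_\eta(\eta_1\in A)$, the sum is at most $H(N)-H(N|\eta_0)$. Here $H$ is Shannon entropy and $N$ is the vector of occupation numbers of $\eta_1$. Write $\ell=\log\delta^{-d}$.

A variable with values in $\{0,1,\dots\}$ and mean $m$ has entropy at most $(1+m)\log(1+m)-m\log m$. Taking $m=\rho\delta^d$ and summing over the cells, we find
$$H(N)\le\rho|\Lambda|\ell+C|\Lambda|.$$

Extend the grid of cells to $\R^d$, and let $Y$ list the cells containing $X^x_1$, $x\in\eta_0\cap\Lambda$. The law of $\sqrt2B+\int b\,ds$ on $[0,1]$, for an adapted drift $b$, has relative entropy at most $\frac14\EE\int_0^1|b|^2ds$ with respect to the law of $\sqrt2B$; this is F\"ollmer's bound, see \cite[Proposition 1]{Le13}. For $n$ free particles each value of $Y$ has probability at most $e^{-n\ell}$. Consequently
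$$H(Y|\eta_0)\ge\rho|\Lambda|\ell-\tfrac14\rho|\Lambda|\,\|V\|^2_{L^2(\mu)}.$$

Given $\eta_0$ and $N$, the cell of $X^x_1$ can be specified in two steps. Naming the unit cube $Q_r$ which contains it costs entropy at most $C+C\,\EE_{\eta_0}|X^x_1-x|$. There then remain at most $\sharp(\eta_1\cap Q_r)$ possibilities if $Q_r\subset\Lambda$, and $\delta^{-d}$ otherwise. Sum over $x\in\eta_0\cap\Lambda$ and use the stationarity of the environment process. This gives
$$H(Y|N,\eta_0)\le C|\Lambda|+C|\Lambda|^{1-1/d}\ell .$$
The lemma follows from $H(N|\eta_0)\ge H(Y|\eta_0)-H(Y|N,\eta_0)$.
\end{proof}

\section{Martingale approximation for a fixed initial configuration}\label{sec:martingale}

In the Hilbert space of fields $Z(\gamma)\in\ell^2(\gamma\cup\{0\};\R^d)$ with $\int|Z|^2d\mu<\infty$, let $\Theta^e$ be the projection of $\mathbf e$ onto the orthogonal complement of the gradients of cylinder functions. As in \cite{KV86}, define a matrix $D$ and $\R^d$-valued martingales $M^x$ by
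$$(e,De')=2\int(\Theta^e,\Theta^{e'})\,d\mu,\qquad(e,M^x_t)=\sqrt2\int_0^t(\Theta^e(\gamma^x_s),dB_s).$$

\begin{theorem}\label{thm:martingale}
For almost every $\eta$ and all $x\in\eta$,
$$t^{-1/2}\sup_{s\le t}|X^x_s-x-M^x_s|\to0\quad\text{in $\PP_\eta$-probability}.$$
\end{theorem}

By \eqref{eq:erg} and the functional central limit theorem for continuous martingales, $(t^{-1/2}X^x_{st})_{s\ge0}$ then converges under $\PP_\eta$ to a Brownian motion with covariance $D$. In particular, $D$ is the matrix of \cite{CFG}.

\begin{proof}
Fix a unit vector $e$. Put $\Theta=\Theta^e$ and $m=1+|\Theta|^2\in L^1(\mu)$, and let $\lambda$ run through the negative powers of $2$.

\emph{Step 1: a weighted resolvent.} Let $\chi=\chi_\lambda$ minimize $\int(|\mathbf e+\nabla\chi|^2+\lambda m\chi^2)\,d\mu$ over $\mathcal H=D(\E_{env})\cap L^2(m\mu)$, and put $\epsilon_\lambda=\lambda\int m\chi^2d\mu$. The minimum lies in $[0,1]$, and it decreases by at least $\epsilon_\lambda/2$ when $\lambda$ is halved. Hence $\sum_\lambda\epsilon_\lambda\le2$. With $Z=\mathbf e+\nabla\chi-\Theta$, the Euler--Lagrange equation reads
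\begin{equation}\label{eq:EL}
\int(Z,\nabla\psi)\,d\mu=\int(\mathbf e+\nabla\chi,\nabla\psi)\,d\mu=-\lambda\int m\chi\psi\,d\mu,\qquad\psi\in\mathcal H .
\end{equation}
Take $\psi=((-n)\vee\chi\wedge n)^3$. The right-hand side is then nonpositive, so $\int_{\{|\chi|\le n\}}\chi^2(\mathbf e+\nabla\chi,\nabla\chi)\,d\mu\le0$. This implies $\int\chi^2|\mathbf e+\nabla\chi|^2d\mu\le\int\chi^2d\mu$, and therefore
\begin{equation}\label{eq:cubic}
\lambda\int\chi^2\big(|\nabla\chi|^2+|Z|^2\big)\,d\mu\le C\epsilon_\lambda .
\end{equation}

\emph{Step 2: $Z$ is small along the path.} This is a div-curl argument. Let $I_s=\int_0^sm(\gamma_r)\,dr$ and, for the environment process started at $\gamma$,
$$K_\lambda f(\gamma)=\lambda\,\EE^{env}_\gamma\int_0^\infty e^{-\lambda I_s}f(\gamma_s)\,ds .$$
The kernel $K_\lambda$ is $\mu$-symmetric, and $K_\lambda/\lambda$ is the Green operator of the form $\E_{env}(\psi)+\lambda\int m\psi^2d\mu$ on $\mathcal H$, see \cite[Section 6.1]{FOT94}. Fix $\eps>0$ and a cylinder function $\varphi$. Put
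$$\tilde\chi=\chi-\varphi,\qquad A=\{K_\lambda(Z,\nabla\tilde\chi)>\eps\},\qquad\psi=K_\lambda1_A .$$
Then $0\le\psi\le1$ and $\E_{env}(\psi)\le\lambda\mu(A)$. Insert the product of $\psi$ and a truncation of $\tilde\chi$ into \eqref{eq:EL}, and remove the truncation using \eqref{eq:cubic}. Since $\|Z\|_{L^2(\mu)}\le2$, we obtain
\begin{align*}
\eps\mu(A)\le\int\psi\,(Z,\nabla\tilde\chi)\,d\mu&=-\int\tilde\chi\,(Z,\nabla\psi)\,d\mu-\lambda\int m\chi\tilde\chi\psi\,d\mu\\
&\le C\sqrt{(\epsilon_\lambda+\lambda)\mu(A)}+C(\epsilon_\lambda+\lambda),
\end{align*}
with $C$ depending on $\varphi$. So $\mu(A)$ is summable over $\lambda$. Put $Z_\varphi=\mathbf e+\nabla\varphi-\Theta$. As $Z=\nabla\tilde\chi+Z_\varphi$, we have $|Z|^2\le2(Z,\nabla\tilde\chi)+|Z_\varphi|^2$. The Borel--Cantelli lemma, the bound $I_s\ge s$ and \eqref{eq:erg} give
$$\limsup_{\lambda\to0}K_\lambda|Z|^2\le2\eps+\|Z_\varphi\|_{L^2(\mu)}^2\qquad\mu\text{-a.e.}$$
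The right-hand side can be made arbitrarily small. Set $t=1/\lambda$. Since $\lambda I_t$ converges a.s., we conclude that for $\mu$-a.e.\ starting point $\lambda\int_0^t|Z|^2(\gamma_s)\,ds\to0$ in probability.

\emph{Step 3: conclusion.} By \eqref{eq:EL} and Theorem \ref{thm:CFG}, the generator applied to $\chi$ equals $\lambda m\chi-(e,V)\in L^1(\mu)$ in the weak sense. For a quasi-continuous version of $\chi$, \cite[Theorem 5.4.2]{FOT94} and Proposition \ref{prop:process}(iii) give
$$(e,X^x_s-x-M^x_s)=\sqrt2\int_0^s(Z,dB)+\lambda\int_0^s(m\chi)(\gamma^x_r)\,dr+\chi(\gamma^x_0)-\chi(\gamma^x_s).$$
Multiply by $\sqrt\lambda$ and take the supremum over $s\le t$. The first term tends to $0$ in probability by Step 2. The square of the second is at most $\lambda I_t\cdot\lambda^2\int_0^tm\chi^2\,dr$. The last factor has mean $\epsilon_\lambda$ in equilibrium, so it tends to $0$ a.s. For the remaining terms put $f=\min(\lambda\chi^2,1)$. The Lyons--Zheng decomposition \cite[Section 5.7]{FOT94}, Doob's inequality and \eqref{eq:cubic} give
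$$\EE^{env}_\mu\sup_{s\le t}f(\gamma_s)^2\le C\big(\|f\|^2_{L^2(\mu)}+t\,\E_{env}(f)\big)\le C\epsilon_\lambda .$$
So these terms tend to $0$ a.s.\ as well. This proves the claim along powers of $2$, which suffices because the supremum is monotone in $t$.
\end{proof}

\section{Exchanging two particles in a frozen environment}\label{sec:exchange}

Fix $k\ge1$. Functions on $E_k$ are extended by $0$ to tuples with a repeated entry. Let $\bx^{i,y}$ be the tuple $\bx$ with $x^i$ replaced by $y$. The effect of passing a label to another particle at distance of order $L$ is measured by
$$v_L(F)(\eta)=L^{-d}\sum_{i=1}^k\sum_{\bx\in\eta^k}\ \sum_{y\in\eta\cap(x^i+O_L)}|F(\bx,\eta)-F(\bx^{i,y},\eta)| .$$
For $Z\in\ell^2(\eta;\R^d)$ and $x\in\eta$ put
\begin{equation}\label{eq:local}
|Z|_{L,x}^2=|Z_x|^2+\sum_{y\in\eta\cap\B_{5L}(x)}\frac{|Z_y|^2}{\sharp(\eta\cap\B_{5L}(y))},\qquad\text{so that}\quad\sum_{x\in\eta}|Z|^2_{L,x}=2|Z|^2 .
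\end{equation}
On $E_k$ we write $|Z|_L^2=\sum_i|Z|^2_{L,x^i}\le2|Z|^2$. For a function $f$ on $\Gamma$ we write $\hat f(\bx,\eta)=\sum_if(\tau_{x^i}\eta)$.

\begin{theorem}\label{thm:exchange}
For every $\eps>0$ there are $L_0\ge1$ and functions $R,S\ge0$ on $\Gamma$, having all moments under $\mu$ and satisfying $\int S\,d\mu\le\eps$, such that
\begin{equation}\label{eq:exchange}
\int v_L(F)\,d\mu_0\le\int\big(L\,\hat R\,|\nabla F|_L+\hat S\,|F|\big)\,d\C_k
\end{equation}
for all $L\ge L_0$ and all $F\in D(\E_k)$ with $\int\hat R\,|F|\,d\C_k<\infty$.
\end{theorem}

We first construct the paths, assuming $d\ge2$. They run along a random grid which is independent of the configuration. Choose $\upsilon$ uniformly in $Q_0$, and then independent uniform points $o_r\in Q_r+\upsilon$, $r\in\Z^d$. The \emph{edges} are the segments $[o_r,o_{r'}]$ for nearest neighbours $r,r'$. Let $r(x)$ be the site with $x\in Q_{r(x)}+\upsilon$.

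Given $\omega\in\Gamma$ and $K>0$, call a segment $\sigma$ \emph{bad} if $\sum_{y\in\omega}\sup_{x\in\sigma}\phi_K(x-y)\ge1$. On any other segment $w(\cdot,\omega)\ge ze^{-K}$. A site is bad if one of its edges is bad. A \emph{bad animal} is a finite nonempty set of bad sites which is $*$-connected, i.e.\ connected by steps of sup-norm $1$. A point $x$ is \emph{blocked} if one of the following holds:
\begin{itemize}
\item the segment $[x,o_{r(x)}]$ is bad;
\item $\sum_{y\in\omega}\phi^-(x-y)>K$;
\item some bad animal $\mathcal B$ is within sup-distance $100d\,\sharp\mathcal B$ of $r(x)$.
\end{itemize}
Let $\beta(\omega)$ be the probability, over the grid, that $0$ is blocked. Let $n(x)$ be $1$ plus the largest size of a bad animal within sup-distance $1$ of $r(x)$. Both $\beta$ and $n(x)$ are increasing in $\omega$.

\begin{lemma}\label{lem:peierls}
We have $\int\beta\,d\mu_0\to0$ as $K\to\infty$. For large $K$ and each fixed $\upsilon$, the variable $n(x)$ has an exponential tail under the joint law of $\omega\sim\mu_0$ and the grid.
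\end{lemma}
\begin{proof}
Given $\omega$ and $\upsilon$, the site $r$ is bad with probability at most $\langle h_r,\omega\rangle$, where
$$h_r(y)=2d\int_{Q_r+\upsilon}\int_{[-2,2]^d}\sup_{0\le s\le1}\phi_K(a+sv-y)\,dv\,da .$$
Both $\sup_y\sum_rh_r(y)$ and $\int h_r\,dy$ are at most $\epsilon:=K^{-1}+2d\int_{[-2,2]^d}\epsilon_K(v)\,dv$, which tends to $0$ by Lemma \ref{lem:potential}. Distinct sites which are congruent modulo $3$ are conditionally independent. By \eqref{eq:ruelle}, $m$ such sites are all bad with probability at most
$$\int\prod_r\langle h_r,\omega\rangle\,d\mu_0\le\epsilon^m\int\exp\Big\langle\epsilon^{-1}\sum_rh_r,\omega\Big\rangle\,d\mu_0\le(\epsilon e^{2\varkappa})^m .$$
Every set of $j$ sites contains at least $3^{-d}j$ congruent ones, and a given site lies in at most $C^j$ $*$-connected sets of size $j$. Summation gives the tail bound and shows that the third blocking event has vanishing probability. The first has probability at most $\varkappa\sup_{|v|\le\sqrt d}\epsilon_K(v)$, and the second at most $C/K$.
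\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
It suffices to treat $F$ in the core. Indeed, $\hat R$ and $\hat S$ will be square integrable on sets where $\bx$ is bounded, so the inequality extends by Fatou's lemma to $\varphi(\bx/j)F$ with $F\in D(\E_k)$ and $\varphi\in C_0^\infty$. One then takes $\varphi=1$ near $0$ and lets $j\to\infty$.

Fix $i$. The terms of $v_L(F)$ in which one of the two tuples has a repeated entry contribute at most $2kL^{-d}\int|F|\,d\C_k$. To the others apply \eqref{eq:gnz} twice. This gives
\begin{equation}\label{eq:pair}
L^{-d}\int\sum\iint_{y-x\in O_L}|f(x,y)-f(y,x)|\,w_2(x,y)\,dx\,dy\,d\mu_0(\omega),
\end{equation}
where $w_2(x,y)=w(x,\omega)w(y,\omega)e^{-\phi(x-y)}$. The sum is over the positions in $\omega$ of the other $k-1$ labels, and $f(a,b)$ is the value of $F$ on $\omega\cup\{a,b\}$ with the $i$-th label at $a$. The function $f$ is smooth. Assume $d\ge2$ until Step 4.

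\emph{Step 1: the path.} Choose $x'$ uniformly among the points of $\B_{2L}(x)$ for which all heights of the triangle $xyx'$ are at least $L/4$. These points fill a volume of at least $cL^d$. We exchange the particles in three moves,
$$(x,y)\to(x',y)\to(x',x)\to(y,x).$$
Suppose that none of $x,y,x'$ is blocked. Consider one move, in which a particle goes from $a$ to $a'$ while the other rests at $b$. Take a nearest neighbour path from $r(a)$ to $r(a')$ within bounded distance of $[a,a']$. Each $*$-cluster of bad sites which meets this path has at most $3L/(100d)$ sites, and separates neither endpoint from infinity.

For a finite $*$-connected set $\mathcal B$, the sites which are $*$-adjacent to $\mathcal B$ and are joined to infinity by a nearest neighbour path avoiding $\mathcal B$ form a connected subset of $\Z^d$. This is Kesten's theorem, see \cite{Ti13}. If $\mathcal B$ is a bad cluster, none of these sites is bad. So we can reroute the path through them, between its first entrance into $\mathcal B$ and its last exit. Do this for each cluster and erase loops. The corresponding edges, together with $[a,o_{r(a)}]$ and $[o_{r(a')},a']$, form a polygonal path from $a$ to $a'$ without bad segments.

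Each point $u$ of this path is within distance $Cn(u)$ of $[a,a']$, and also within distance $L/8$ if $L_0$ is large. Thus $L/8\le|u-b|\le5L$, and $|\phi(u-b)|\le1$ by Lemma \ref{lem:potential}. It follows that $w_2(x,y)\le C_Kw_2(u,b)$. Hence $|f(x,y)-f(y,x)|\,w_2(x,y)$ is at most $C_K$ times the sum, over the three moves, of the line integrals of $h_b(u):=|\nabla_uf|\,w_2(u,b)$. Here $\nabla_u$ acts on the moving particle.

\emph{Step 2: averaging over paths.} In each move $(a,a',b)$ is a permutation of $(x,y,x')$. It is therefore integrated against a density at most $CL^{-2d}$. For a given $u$, the pairs $(a,a')$ with $|a-a'|\le4L$ whose segment passes within $Cn(u)$ of $u$ have measure at most $CL^{d+1}n(u)^d$. Averaging over $\upsilon$ and using the $\Z^d$-stationarity of the grid, we have for $h\ge0$
$$\mathsf E_{\rm grid}\sum_{\text{edges }\sigma}\int_\sigma n(u)^dh(u)\,|du|\le C\int R_0(\omega-u)\,h(u)\,du .$$
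Here $R_0(\omega)\ge1$ is the mean of $n(0)^d$ when the grid with $\upsilon=0$ is translated so that a uniform point of a uniformly chosen edge at $o_0$ lies at the origin. The function $R_0$ is increasing. It has all moments under $\mu_0$, by translation invariance and Lemma \ref{lem:peierls}. For the two end segments we use that the law of $o_{r(a)}-a$ does not depend on $a$. Altogether, one move contributes at most
\begin{equation}\label{eq:move}
C_KL^{1-d}\iint_{|u-b|\le5L}R_0(\omega-u)\,h_b(u)\,du\,db .
\end{equation}

Now apply \eqref{eq:gnz} backwards, and write $\gamma=\tau_{x^i}\eta$. The unblocked part of \eqref{eq:pair} is at most
$$C_KL\int L^{-d}\sum_{v\in\gamma\cap\B_{5L}}\Big(R_0(\gamma)\,|\nabla_{x^i}F|+R_0(\tau_v\gamma)\,|\nabla_{x^i+v}F|\Big)\,d\C_k .$$
For these $v$ we have $\sharp(\eta\cap\B_{5L}(x^i+v))\le CL^d\,1^*(\gamma)$. By the Cauchy--Schwarz inequality the expression is at most $L\int R(\gamma)|\nabla F|_{L,x^i}\,d\C_k$, where
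$$R=C_K\big(R_0\,1^*+(1^*\,(R_0^2)^*)^{1/2}\big).$$
This function has all moments by \eqref{eq:max}.

\emph{Step 3: blocked points.} The probability that $x$, $y$ or $x'$ is blocked is at most
$$\beta(\omega-x)+\beta(\omega-y)+CL^{-d}\int_{\B_{4L}(x)\cap\B_{4L}(y)}\beta(\omega-x')\,dx' ,$$
which is symmetric in $x,y$. On this event bound the difference in \eqref{eq:pair} by $|f(x,y)|+|f(y,x)|$. By \eqref{eq:gnz} and the monotonicity of $\beta$, the contribution is at most $C\int(1^*(\beta+\beta^*))(\gamma)\,|F|\,d\C_k$, with $C$ independent of $K$. We take
$$S=C\,1^*(\beta+\beta^*)+2kL_0^{-d}.$$
By Lemma \ref{lem:peierls} and \eqref{eq:max}, $\int S\,d\mu\le\eps$ for large $K$ and $L_0$.

\emph{Step 4: $d=1$ and $\phi$ bounded.} Call $x$ blocked if $\sum_{y\in\omega}|\phi(x-y)|>K$. Choose $x'$ uniformly in $\B_{2L}(x)$ and move along straight segments. Put $R_0=e^{\langle\phi^+,\cdot\rangle}$, which is increasing and has all moments by \eqref{eq:ruelle}. Then $w_2(x,y)\le C_KR_0(\omega-u)w_2(u,b)$ along the path. So \eqref{eq:move} holds again, and the rest of the proof is unchanged.
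\end{proof}

We also need to move all labels at once. Put $c_0=\rho|O_1|/2$ and $C_0=2\rho|\B_4|$. Call $x\in\eta$ \emph{$L$-regular} if
$$\sharp(\eta\cap(x+O_L))\ge c_0L^d\quad\text{and}\quad\sharp(\eta\cap\B_{4L}(x))\le C_0L^d ,$$
and call a tuple $L$-regular if all its entries are. Then
\begin{equation}\label{eq:chain}
L^{-kd}\sum_{\bx\ L\text{-regular}}\ \sum_{\by\in\eta^k\cap(\bx+O_L^k)}|F(\bx,\eta)-F(\by,\eta)|\le C_0^{k-1}v_L(F)(\eta).
\end{equation}
To see this, change one entry at a time. A given step arises from at most $(C_0L^d)^{k-1}$ pairs $(\bx,\by)$, because a ball of radius $2L$ which contains an $L$-regular point contains at most $C_0L^d$ points.

\section{Regularity of the conditional law of the labels}\label{sec:regularity}

For distinct $x^1,\dots,x^k\in\eta$ write $X^i=X^{x^i}$, $\bX=(X^1,\dots,X^k)$ and
$$q_s(\by)=\PP_\eta(\bX_s=\by\,|\,\eta_s),\qquad\by\in\eta_s^k .$$
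In this section $t$ runs through $1,4,16,\dots$, the numbers $a,L,M,\delta$ are powers of $2$, and $\Av_t$ denotes the average over $s\in[t,4t]$.

\begin{theorem}\label{thm:regularity}
For almost every $\eta$, every $k$ and all distinct $x^1,\dots,x^k\in\eta$,
\begin{align}
\lim_{M\to\infty}\limsup_{t\to\infty}\ \Av_t\EE_\eta\sum_{\by}\big(q_s(\by)-Mt^{-kd/2}\big)^+&=0,\label{eq:spread}\\
\lim_{\delta\to0}\limsup_{t\to\infty}\ \Av_t\EE_\eta\,v_{\delta\sqrt t}(q_s)&=0.\label{eq:smooth}
\end{align}
\end{theorem}
\begin{proof}
Fix a cube $Q$ composed of unit cubes. Fix also a measurable rule which selects $k$ distinct points of $\eta\cap Q$ whenever there are that many. Countably many such choices cover all tuples, so it suffices to consider the selected tuple.

\emph{Step 1: approximation of the initial configuration.} For $A\subset\Gamma$ with $\mu_0(A)>0$, let $\PP_A$ be the law of the process given $\eta_0\in A$. Under $\PP_A$ the density of $\eta_s$ with respect to $\mu_0$ is $U_s=P_s1_A/\mu_0(A)$. Put
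$$J(A,Q)=\sum_t\sum_{1\le L\le\sqrt t}\frac L{\sqrt t}\int_t^{4t}\EE_A\sum_{x\in\eta_0\cap Q}\big|\nabla\log U_s(\eta_s)\big|^2_{L,X^x_s}\,ds .$$
Fix a cell size, and let $\Lambda$ be a large cube tiled by translates $Q'$ of $Q$, with corresponding partition $\mathcal P$. By \eqref{eq:local} and Lemma \ref{lem:entropy},
$$\sum_{Q'\subset\Lambda}\sum_{A\in\mathcal P}\mu_0(A)J(A,Q')\le C|\Lambda| .$$
So some $Q'$ in the central half of $\Lambda$ contributes at most $C|Q|$. We translate $\Lambda$ so that this $Q'$ becomes $Q$. Repeating this with finer cells and larger cubes gives increasing partitions $\mathcal P_n$, which generate the Borel $\sigma$-field and satisfy $\sup_n\sum_{A\in\mathcal P_n}\mu_0(A)J(A,Q)<\infty$.

Let $A_n$ be the atom of $\mathcal P_n$ containing $\eta$. By Fatou's lemma, for almost every $\eta$ there is a subsequence along which
\begin{equation}\label{eq:J}
J(A_n,Q)\le J(\eta)<\infty .
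\end{equation}
By martingale convergence we may also assume that $\EE_{A_n}\Psi\to\EE_\eta\Psi$ for all $\Psi$ in any prescribed countable family of integrable path functionals. In particular the laws of $(\bX_s,\eta_s)_{s\ge0}$ converge weakly.

The expectations in \eqref{eq:spread} and \eqref{eq:smooth} are weakly lower semicontinuous functions of the law $\nu$ of $(\bX_s,\eta_s)$. Indeed,
\begin{gather*}
\EE\sum_\by(q_s(\by)-a)^+=\sup_{0\le H\le1}\int(H-a\Sigma H)\,d\nu,\\
\EE\,v_L(q_s)=L^{-d}\sum_i\sup_{|H|\le1}\int\sum_{y\in\eta}\big(H(\bx,y,\eta)-H(\bx^{i,y},x^i,\eta)\big)\,d\nu(\bx,\eta).
\end{gather*}
The suprema can be taken over continuous $H$ which have compact support in the position variables, inside $\{y-x^i\in O_L\}$ in the second line, and which are cut off in the number of particles near this support. The integrands are then bounded and continuous. It therefore suffices to estimate these expectations under $\PP_A$, for $A=A_n$ as in \eqref{eq:J}, and to let $n\to\infty$ before all other limits.

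\emph{Step 2: one level.} Under $\PP_A$ the law of $(\bX_s,\eta_s)$ is $\nu_s=u_s\C_k$, where $u_s=T^k_su_0$ and $u_0\in L^1\cap L^\infty$. We have $\Sigma u_s=U_s\in L^\infty$, and the conditional law of the labels is $q=u/U$. Define $\nabla q$ by $U\nabla q=\nabla u-q\nabla U$; all gradients vanish a.e.\ on $\{U=0\}$. We claim that for every $a$,
\begin{equation}\label{eq:level}
\int_0^\infty\!\!\int_{\{a<q<2a\}}|\nabla\log q|^2\,d\nu_s\,ds\le1 .
\end{equation}

Let $\Phi(0)=\Phi'(0)=0$ and $\Phi''=1_{(a,2a)}$, so that $0\le\Phi(r)\le ar$. For the moment replace $U$ by $U+\epsilon$, also in $q$. At most $1/a$ tuples of a configuration have $q>a$. By Lemma \ref{lem:forms}(ii), $\Phi'(q)\in D(\E_k)$ and $\Sigma(\Phi(q)-q\Phi'(q))\in D(\E_0)$. The same bound on the number of tuples justifies the differentiation
\begin{align*}
\frac d{ds}\int U\Phi(q)\,d\C_k&=\int\Phi'(q)\,\partial_su\,d\C_k+\int\Sigma\big(\Phi(q)-q\Phi'(q)\big)\,\partial_sU\,d\mu_0\\
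&=-\int\Phi''(q)\,U|\nabla q|^2\,d\C_k .
\end{align*}
The initial value is at most $a$. Integrating in $s$ and letting $\epsilon\to0$ proves \eqref{eq:level}, by Fatou's lemma.

Put $F_a=U\min((q-a)^+,a)$, so that $\sum_aF_a=u$. With $U+\epsilon$ in place of $U$ this function lies in $D(\E_k)$, with gradient at most $|\nabla u|+a|\nabla U|1_{\{q>a\}}$. These bounds are uniformly square integrable, so $F_a\in D(\E_k)$. Moreover
$$|\nabla F_a|_L\le u\,\big(1_{\{a<q<2a\}}|\nabla\log q|_L+|\nabla\log U|_L\big).$$

Fix $\eps>0$ and take $L_0,R,S$ from Theorem \ref{thm:exchange}. Add to $S$ the indicator that the particle fails to be $L$-regular for some $L\ge L_0$. By the spatial ergodic theorem, $\int S\,d\mu\le2\eps$ after increasing $L_0$. For $L_0\le L\le\sqrt t$, the bound \eqref{eq:J} gives
$$\int_t^{4t}\!\!\int|\nabla\log U|_L^2\,d\nu_s\,ds\le J(\eta)\sqrt t/L .$$
Combining this with \eqref{eq:exchange}, \eqref{eq:level} and the Cauchy--Schwarz inequality, we obtain
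\begin{equation}\label{eq:onelevel}
\Av_t\int v_L(F_a)\,d\mu_0\le r_t\Big(\frac L{\sqrt t}\Big)^{1/2}+\Av_t\int\hat SF_a\,d\C_k,
\end{equation}
where $r_t^2=C(1+J(\eta))\Av_t\int\hat R^2d\nu_s$. Let $n\to\infty$ and then $t\to\infty$. By \eqref{eq:erg}, $r_t$ has a finite limit, and $\Av_t\int\hat S\,d\nu_s$ has a limit which is at most $2k\eps$.

\emph{Step 3: proof of \eqref{eq:spread}.} For $a\le1$ let $L_a$ be the least power of $2$ with $L_a\ge L_0$ and $(c_0L_a^d)^k\ge2/a$. Then $L_a\le CL_0a^{-1/(kd)}$. Suppose that $\bx$ is $L_a$-regular and $q(\bx)>2a$. Then $F_a(\bx)=aU$. On the other hand, $F_a(\by)=0$ for at least $\frac12(c_0L_a^d)^k$ of the tuples $\by\in\eta^k\cap(\bx+O_{L_a}^k)$. So \eqref{eq:chain} gives
$$\int aU\,1_{\{q>2a,\ \bx\text{ is $L_a$-regular}\}}\,d\C_k\le C\int v_{L_a}(F_a)\,d\mu_0 .$$
Put $a_0=Mt^{-kd/2}$ and sum over $a_0/2\le a\le1$. For large $M$ all these $L_a$ are at most $\sqrt t$. We have $\sum_aa1_{\{q>2a\}}\ge\frac14q1_{\{q>a_0\}}$ and $\sum_aF_a\le u$. Hence \eqref{eq:onelevel} yields
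\begin{equation}\label{eq:high}
\Av_t\nu_s(q>a_0)\le C\,r_t\,L_0^{1/2}M^{-1/(2kd)}+C\Av_t\int\hat S\,d\nu_s ,
\end{equation}
with $C$ independent of $\eps$. Letting $n\to\infty$, $t\to\infty$, $M\to\infty$ and $\eps\to0$, in this order, proves \eqref{eq:spread}.

\emph{Step 4: proof of \eqref{eq:smooth}.} Put $a_1=M^{-1}t^{-kd/2}$ and $L=\delta\sqrt t$, and decompose
$$u=\sum_{a_1\le a<a_0}F_a+F',\qquad F'=U(q-a_0)^++U\min(q,a_1).$$
By \eqref{eq:onelevel}, the sum over $a$ contributes at most $2r_t\sqrt\delta\,\log_2M+\Av_t\int\hat S\,d\nu_s$ to $\Av_t\int v_L(u)\,d\mu_0$. Since $0\le F'\le u$,
$$\int v_L(F')\,d\mu_0\le2\int F'\,\widehat{1^*}\,d\C_k\le2\Big(\int F'\,d\C_k\Big)^{1/2}\Big(\int(\widehat{1^*})^2\,d\nu_s\Big)^{1/2}.$$
The time average of the last integral converges by \eqref{eq:erg}. With $M'=M^{1/(2kd)}$,
$$\int F'\,d\C_k\le\nu_s(q>a_0)+\PP_A\big(\max\nolimits_i|X^i_s|\ge M'\sqrt t\big)+a_1\EE_A\,\sharp(\eta_s\cap\B_{M'\sqrt t})^k .$$
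The first term is controlled by \eqref{eq:high}. After the limits $n\to\infty$ and $t\to\infty$, the second is small for large $M$ by Theorem \ref{thm:martingale}, and the third is at most $CM^{-1/2}$ by \eqref{eq:lln}. So \eqref{eq:smooth} follows on letting $n\to\infty$, $t\to\infty$, $\delta\to0$, $M\to\infty$ and $\eps\to0$, in this order. Taking $\eps$ rational, we have used only countably many functionals $\Psi$ in Step 1.
\end{proof}

\section{A local limit theorem for the tagged particles}\label{sec:last}

We regard $\Theta^e_i(s):=\Theta^e(\gamma_s^{x^i})$ as an element of $\ell^2(\eta_s;\R^d)$. The next lemma shows that these fields are asymptotically orthogonal to each other, and to every field which does not depend on the labels.

\begin{lemma}\label{lem:orth}
The matrix $D$ is positive definite. For almost every $\eta$, all distinct $x^1,x^2\in\eta$ and all $e,e'\in\R^d$, as $t\to\infty$,
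\begin{equation}\label{eq:orth}
\frac1t\,\EE_\eta\int_0^t|(\Theta^e_1,\Theta^{e'}_2)|\,ds\to0,\qquad\sup_Z\frac1{\sqrt t}\,\EE_\eta\int_0^t|(\Theta^e_1,Z_s)|\,ds\to0 .
\end{equation}
The supremum is over all fields $Z_s=Z(s,\eta_s)$ with $\EE_\eta\int_0^t|Z_s|^2ds\le1$.
\end{lemma}
\begin{proof}
If $\mathcal S\subset\eta_s^k$ is determined by $\eta_s$, then
\begin{equation}\label{eq:smallset}
\PP_\eta(\bX_s\in\mathcal S)\le\EE_\eta\sum_\by(q_s(\by)-a)^++a\,\EE_\eta\sharp\mathcal S .
\end{equation}
Suppose that $D$ is singular. By Theorem \ref{thm:martingale} there are boxes $\mathcal K$ of arbitrarily small volume with $\PP_\eta(X^1_s\in\sqrt t\,\mathcal K)\ge\frac12$ for all large $t$ and $s\in[t,4t]$. This contradicts \eqref{eq:smallset} with $k=1$, in view of \eqref{eq:spread} and \eqref{eq:lln}.

It suffices to prove \eqref{eq:orth} for basis vectors. Truncate $\Theta^e(\gamma)$ by deleting its components outside $\B_n$, and by setting it to zero if $|\Theta^e|>n$ or $\sharp(\gamma\cap\B_{2n})\ge n^{d+1}$. The truncations converge to $\Theta^e$ in $L^2(\mu)$. By \eqref{eq:erg} and the Cauchy--Schwarz inequality, we may therefore assume that the fields are truncated, with $n$ fixed.

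The first integrand is at most $n^2$. It vanishes unless $|X^1_s-X^2_s|\le2n$ and $\B_{2n}(X^1_s)$ contains at most $n^{d+1}$ particles. In a ball of radius $O(\sqrt t)$ the mean number of such pairs is $O(t^{d/2})$. So tightness, \eqref{eq:smallset} and \eqref{eq:spread} with $k=2$ give the first limit.

For the second, let $q_s$ be the conditional law of $X^1_s$ and fix $a>0$. We have $\PP_\eta(q_s(X^1_s)>a)\le2\EE_\eta\sum(q_s-a/2)^+$, and the Ces\`aro means of this tend to $0$ by \eqref{eq:spread}. So the event $\{q_s(X^1_s)>a\}$ contributes $o(1)$, uniformly in $Z$. Each $y\in\eta_s$ lies in the support of the truncated field of at most $n^{d+1}$ particles. Thus
$$\EE_\eta\big[1_{\{q_s(X^1_s)\le a\}}(\Theta^e_1,Z_s)^2\,\big|\,\eta_s\big]\le a\sum_{x\in\eta_s}(\Theta^e(\tau_x\eta_s),Z_s)^2\le a\,n^{d+3}|Z_s|^2 .$$
The complementary event therefore contributes at most $(an^{d+3})^{1/2}$, and $a$ is arbitrary.
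\end{proof}

For the law of a single particle we need the mean density of $\eta_t$.

\begin{lemma}\label{lem:density}
There are $r>1$ and $\varrho\in L^r(\mu_0)$ such that, for each $t\ge1$ and almost every $\eta$, the intensity measure of $\eta_t$ under $\PP_\eta$ is $(P_{t-1}\varrho)(\eta-y)\,dy$.
\end{lemma}
\begin{proof}
Let $h_s$ be the heat kernel of $\Delta$. Put
$$H_s(\eta)=\sum_{y\in\eta}(\nabla h_s(y),V(\tau_y\eta)),\qquad\varrho=\langle h_1,\cdot\rangle+\int_0^1P_{1-s}H_s\,ds .$$
For $1<r<2$ and $s\le1$, H\"older's inequality on each unit cube gives
$$\|H_s\|_{L^r(\mu_0)}\le C\sum_{j\in\Z^d}\|\nabla h_s\|_{L^r(Q_j)}\le Cs^{-\frac12-\frac d2(1-\frac1r)} .$$
So $\varrho\in L^r(\mu_0)$ for $r$ close to $1$. For $f\in C_0^\infty(\R^d)$, apply It\^o's formula to $(h_{1-s}*f)(X^x_s)$ and sum over $x$. This gives $P_1\langle f,\cdot\rangle(\eta)=\int f(y)\varrho(\eta-y)\,dy$. Finally, $P_{t-1}$ commutes with translations.
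\end{proof}

Put $b=\rho^{-1}\Pi\varrho$. Then
\begin{equation}\label{eq:b}
\Pi\langle f,\cdot\rangle(\eta)=\rho\int f(y)\,b(\eta-y)\,dy,
\end{equation}
so $\rho\,b(\eta-y)$ is the particle density at $y$, conditioned on the invariant events of the unlabelled dynamics. We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\phi$ satisfy (SS), (LR), (I) and (DL$^p$) for some $p\in(d,\infty)\cap[2,\infty)$, and let $d\ge2$ or $\phi$ be bounded. Let $\mu_0$ be a pure phase at any activity $z>0$. Then $D$ is positive definite. For $\mu_0$-a.e.\ $\eta$, every $k\ge1$ and all distinct $x^1,\dots,x^k\in\eta$, the following hold as $t\to\infty$.
\begin{enumerate}[(i)]
\item Let $W^1,\dots,W^k$ be independent Brownian motions with covariance $D$, started at $0$. For every bounded continuous $\Psi$ on $C([0,1];\R^{dk})$,
$$\EE_\eta\big[\Psi\big((t^{-1/2}\bX_{st})_{s\le1}\big)\,\big|\,\eta_t\big]\to\EE\,\Psi(W^1,\dots,W^k)\quad\text{in }L^1(\PP_\eta).$$
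\item With $g_t$ the centered Gaussian density of covariance $tD$,
$$\EE_\eta\sum_{\by\in\eta_t^k}\Big|\PP_\eta(\bX_t=\by\,|\,\eta_t)-\prod_{i=1}^k\frac{g_t(y^i)}\rho\Big|\to0 .$$
\item The signed measure $\PP_\eta(X^1_t\in dy)-g_t(y)\,b(\eta-y)\,dy$ tends to $0$ in total variation.
\end{enumerate}
\end{theorem}
\begin{proof}
Positive definiteness is part of Lemma \ref{lem:orth}.

(i) The $L^1$-distance in question is a supremum, over continuous test functions of $\eta_t$, of quantities which are continuous in $t$. It is thus lower semicontinuous, and we may take $t$ rational. By Theorem \ref{thm:martingale} the rescaled paths are tight and may be replaced by the rescaled martingales. So it suffices to identify the limits of the conditional characteristic functions of the latter. For step functions $\kappa^i:[0,1]\to\R^d$ put
$$Y_s=t^{-1/2}\sum_i\int_0^s(\kappa^i(r/t),dM^{x^i}_r),\qquad\sigma^2=\sum_i\int_0^1(\kappa^i,D\kappa^i)\,dr .$$
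We have to show that
\begin{equation}\label{eq:char}
\sup_G\big|\EE_\eta\big[(e^{\mathrm iY_t}-e^{-\sigma^2/2})\,G(\eta_t)\big]\big|\to0 .
\end{equation}
Here $G$ runs through a countable family of cylinder functions with $|G|\le1$ which is norming for $L^1$ of every probability measure on $\Gamma$.

By \eqref{eq:erg} and the first limit in \eqref{eq:orth}, $[Y]_t\to\sigma^2$ in probability. Let $\mathcal Y$ be the martingale $\exp(\mathrm iY+\frac12[Y])$, stopped when $[Y]$ reaches $\sigma^2+1$. It is bounded, and $\mathcal Y_t-e^{\mathrm iY_t+\sigma^2/2}\to0$ in $L^1(\PP_\eta)$. By \eqref{eq:rep}, the field $Z_s=\nabla P_{t-s}G(\eta_s)$ satisfies $2\EE_\eta\int_0^t|Z_s|^2ds\le1$, and
$$\big|\EE_\eta[(\mathcal Y_t-1)G(\eta_t)]\big|\le\frac C{\sqrt t}\sum_{i=1}^k\sum_{j=1}^d\EE_\eta\int_0^t|(\Theta_i^{e_j},Z_s)|\,ds .$$
By the second limit in \eqref{eq:orth} this tends to $0$ uniformly in $G$, which proves \eqref{eq:char}.

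(ii) Put $\mathbf g_s(\by)=\rho^{-k}\prod_ig_s(y^i)$ and $\Delta_s=\EE_\eta\sum_\by(q_s-\mathbf g_s)^+$. By \eqref{eq:lln}, $\EE_\eta\sum_\by\mathbf g_s\to1$. So the quantity in (ii) equals $2\Delta_t+o(1)$.

We first show that $\Delta_s\to0$ in the Ces\`aro sense. Let $t$ be a power of $4$, $s\in[t,4t]$ and $L=\delta\sqrt t$. Choose a continuous probability density $\varphi$ with compact support in $O_1$. Put $\varphi_L=L^{-d}\varphi(\cdot/L)$ and
$$\bar q_s(\bx)=\rho^{-k}\sum_{\by}q_s(\by)\prod_i\varphi_L(y^i-x^i)=\rho^{-k}\,\EE_\eta\Big[\prod_i\varphi_L(X^i_s-x^i)\,\Big|\,\eta_s\Big].$$
Fix $\delta$ and $M$, and let $\mathcal S=(\eta_s\cap\B_{M\sqrt t})^k$. Below, $o(1)$ denotes a term which tends to $0$ in probability as $t\to\infty$, uniformly in $s$.

By \eqref{eq:lln}, with probability tending to $1$ all tuples in $\mathcal S$ are $L$-regular and $\sharp\mathcal S\le C_Mt^{kd/2}$. By \eqref{eq:lln} and equicontinuity, $\rho^{-1}\langle\varphi_L(\cdot-x),\eta_s\rangle=1+o(1)$ uniformly in $|x|\le M\sqrt t$. So \eqref{eq:chain} gives
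$$\sum_{\mathcal S}|q_s-\bar q_s|\le C\,v_L(q_s)+o(1).$$
After rescaling, the test functions in the definition of $\bar q_s$ form a relatively compact family for the supremum norm. Thus (i) and the smoothness of $g_1$ give
$$\sum_{\mathcal S}|\bar q_s-\mathbf g_s|\le C_M\delta+o(1).$$
Since $\sum(q_s-\mathbf g_s)^+\le1$, we conclude that
$$\limsup_{t\to\infty}\Av_t\Delta_s\le\limsup_{t\to\infty}\Av_t\big(\PP_\eta(\bX_s\notin\mathcal S)+C\,\EE_\eta v_L(q_s)\big)+C_M\delta .$$
Let $\delta\to0$, using \eqref{eq:smooth}, and then $M\to\infty$. This shows $\Av_t\Delta_s\to0$, which is the Ces\`aro convergence.

Now let $s<t$ be real, and let $\Xi:\eta_s\to\eta_t$ be the bijection given by the particle paths. For almost every $s$, the Markov property shows that under $\PP_\eta$ the pair $(\Xi,\eta_t)$ is conditionally independent of $\bX_s$ given $\eta_s$. Hence $q_t=\EE_\eta[q_s\circ\Xi^{-1}\,|\,\eta_t]$. We apply Jensen's inequality and the elementary bound $(q-g')^+\le(q-g)^++q(1-g'/g)^+$. This gives
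$$\Delta_t\le\EE_\eta\sum_\by\big(q_s(\by)-\mathbf g_t(\Xi\by)\big)^+\le\Delta_s+\EE_\eta\Big(1-\frac{\mathbf g_t(\bX_t)}{\mathbf g_s(\bX_s)}\Big)^+ .$$
Given $\eps>0$, the Ces\`aro convergence allows us to choose such an $s=s(t)\in[(1-\eps)t,t]$ with $\Delta_{s(t)}\to0$. By tightness of the rescaled paths, the upper limit of the last term tends to $0$ with $\eps$. Hence $\Delta_t\to0$.

(iii) By lower semicontinuity we may again take $t$ rational. By (ii) with $k=1$ and Lemma \ref{lem:density}, the law of $X^1_t$ differs from $\rho^{-1}g_t(y)(P_{t-1}\varrho)(\eta-y)\,dy$ by $o(1)$ in total variation. Let $f_T=\sup_{t\ge T,\,t\in\mathbb Q}|P_t\varrho-\Pi\varrho|$. The spatial ergodic theorem gives, for almost every $\eta$,
$$\limsup_{t\to\infty}\int g_t(y)\,|P_{t-1}\varrho-\Pi\varrho|(\eta-y)\,dy\le\lim_{t\to\infty}\int g_t(y)f_T(\eta-y)\,dy=\int f_T\,d\mu_0 .$$
By \eqref{eq:stein} the right-hand side tends to $0$ as $T\to\infty$.
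\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A\arabic{theorem}}

By Theorem \ref{thm:main}(iii) and the spatial ergodic theorem, the $L^1$-distance between the density of $X^x_t$ and $g_t$ converges to $\int|b-1|\,d\mu_0$ for almost every $\eta$. So the purely Gaussian local limit theorem holds if and only if $b=1$. We give one criterion in each direction. The second describes a crystal; we do not address for which potentials such a phase exists.

\begin{proposition}
\begin{enumerate}[(i)]
\item If $\mu_0$ is extremal among all tempered Gibbs measures, then $b=1$. In particular this holds if the tempered Gibbs measure is unique.
\item Suppose that $\mu_0$ has a Bragg peak, in the sense that for some $\kappa\in\R^d\setminus\{0\}$ and $\varphi\in C_0^\infty(\R^d)$ the functions $G_L(\eta)=L^{-d}\sum_{y\in\eta}\varphi(y/L)e^{\mathrm i(\kappa,y)}$ do not tend to $0$ in $L^2(\mu_0)$. Then $b$ is not a.e.\ equal to $1$.
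\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $G=1_A$ be $P_t$-invariant. Then $\E_0(G)=0$, so there are cylinder functions $G_n\to G$ with $\E_0(G_n)\to0$. With bad segments defined as in Section \ref{sec:exchange}, equation \eqref{eq:gnz} gives
$$\iint1_{\{[x,x+v]\text{ not bad}\}}\,|G_n(\omega\cup\{x+v\})-G_n(\omega\cup\{x\})|^2\,dx\,d\mu_0(\omega)\le z^{-1}e^K|v|^2\,\E_0(G_n).$$
The segment is bad with probability at most $\varkappa\epsilon_K(v)$. Letting $n\to\infty$ and then $K\to\infty$, we find that $G(\omega\cup\{x\})=G'(\omega)$ a.e., for some function $G'$.

For a cylinder function $G_0$ and large $L$, \eqref{eq:gnz} now shows that
$$\int|G-G_0|\,\sharp(\eta\cap O_L)\,d\mu_0=\int|G'-G_0|\int_{O_L}w(x,\cdot)\,dx\,d\mu_0 .$$
Dividing by $|O_L|$ and using the ergodic theorem, we get $\|G-G_0\|_1=\|G'-G_0\|_1$. Hence $G'=G$. If $\mu_0(A)>0$, then $\mu_0(\cdot\,|A)$ therefore satisfies \eqref{eq:gnz} and is a tempered Gibbs measure. The same applies to the complement of $A$, so extremality forces $\mu_0(A)\in\{0,1\}$. By \eqref{eq:b}, $b=1$.

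(ii) The $G_L$ converge in $L^2(\mu_0)$ by the mean ergodic theorem, applied to the translation group multiplied by the character $e^{\mathrm i(\kappa,\cdot)}$. By assumption the limit $G$ is nonzero. Since $\E_0(G_L)=O(L^{-d})$, we have $\E_0(G)=0$, and so $G=\Pi G=\lim\Pi G_L$. If $b=1$, then \eqref{eq:b} gives $\Pi G_L=\rho\int\varphi(y)e^{\mathrm iL(\kappa,y)}dy\to0$, a contradiction.
\end{proof}

\end{document}
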